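\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\db}{\bar\partial}

\title{Rigidity of extremal horizons: The non-compact case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed cross-section of an extremal horizon in four-dimensional Einstein-Maxwell theory is known to be trivial or axisymmetric. We show that compactness can be replaced by completeness if and only if the cosmological constant $\lambda$ is nonnegative, and we list all complete non-compact solutions with $\lambda\ge 0$. No symmetry, curvature bound or asymptotic condition is assumed. For $\lambda<0$ we classify the complete solutions of finite area, and we construct complete vacuum solutions of infinite area that have no Killing vector field.
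\end{abstract}

\maketitle

\section{Introduction}

\noindent On an extremal Killing horizon, part of the Einstein equations decouples from the rest of spacetime and becomes a system for the intrinsic geometry of a cross-section $M$. In four-dimensional Einstein-Maxwell theory, $M$ is a surface with a Riemannian metric $g$, a vector field $X$ (which we identify with its dual 1-form) and a complex function $F=\psi+i\beta$ built from the electric and magnetic fields. The system is
\begin{align}
\label{eq1.1}
\ric+\frac12\pounds_Xg-\frac12X\otimes X&=\left(\lambda+|F|^2\right)g,\\
\label{eq1.2}
\db F&=FX^{0,1},
\end{align}
where $\lambda$ is the cosmological constant \cite{KL13,CKL}. Each solution defines a spacetime, its near horizon geometry. The vacuum case $F=0$ is the $m$-quasi-Einstein equation with $m=2$.

The solutions on closed surfaces are now all known. The axisymmetric ones were found by H\'aj\'i\v{c}ek \cite{Hajicek}, Lewandowski and Paw{\l}owski \cite{LP}, and Kunduri and Lucietti \cite{KL09}. Dunajski and Lucietti \cite{DL} removed the symmetry assumption in vacuum. They chose a positive function $\Gamma$ for which $K=\Gamma X+\nabla\Gamma$ is divergence-free, and showed by an integral identity that $K$ is a Killing vector field. The case in which $X$ itself is divergence-free was treated independently, for general $m$, in \cite{BGKW}. Colling, Katona and Lucietti \cite{CKL} included the Maxwell field, and concluded that a solution on a closed surface either has $X\equiv0$ or is an extremal Kerr-Newman horizon, possibly with cosmological constant.

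Compactness is used in these proofs both to find $\Gamma$ and to discard a divergence. But many horizons are not compact. Examples are those of black branes, and the cusped horizons of finite area found in \cite{Klemm,CT}. The classification of non-compact horizons is raised in \cite[Section 7.5]{KL13}. As far as we know, the existing results assume that the solution has a symmetry or is static (see \cite{KL09,KL13}, and \cite{CSW} for gradient $X$). Some global hypothesis is needed, since Colling and Dunajski \cite{CD} have constructed non-compact vacuum solutions with $\lambda=0$ and no Killing vector field.

The obvious candidate is completeness. We show that it suffices exactly when $\lambda\ge0$. For $\lambda<0$ it suffices if the area is finite.

\begin{theorem}\label{theorem1.1}
Let $(M,g)$ be a complete non-compact surface, and let $(g,X,F)$ obey \eqref{eq1.1} and \eqref{eq1.2}. Assume that $\lambda\ge0$ or that $M$ has finite area. If $X\equiv0$, then $F$ is constant and $g$ has constant curvature. Otherwise $M$ is conformal to $\mathbb C$ or to $\mathbb C\setminus\{0\}$, and $(g,X,F)$ is invariant under rotations about the origin. Away from the origin,
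\begin{equation}
\label{eq1.3}
g=\frac{\Sigma}{Q}\,dx^2+\frac{Q}{\Sigma}\,d\varphi^2,\qquad
X=\frac{2}{\Sigma}\left(\frac{cQ}{\Sigma}\,d\varphi-x\,dx\right),\qquad
F=\frac{q}{(x+ic)^2},
\end{equation}
where $\varphi$ has period $2\pi$, $\Sigma=x^2+c^2$, and
\begin{equation}
\label{eq1.4}
Q=-\frac{\lambda}{3}\left(x^4+6c^2x^2-3c^4\right)+A\left(x^2-c^2\right)+bx-|q|^2
\end{equation}
for some constants $A,b,c\in\mathbb R$ and $q\in\mathbb C$.
\end{theorem}

Nothing is assumed about the topology of $M$, its curvature, or the behaviour of $X$ and $F$ at infinity. The local form \eqref{eq1.3} is the known one \cite{KL09}, and the content of the theorem is that completeness forces it. We now list the solutions that occur.

\begin{corollary}\label{corollary1.2}
Under the assumptions of Theorem \ref{theorem1.1}, if $\lambda\ge0$ then $\lambda=0$. Either $g$ is flat with $X\equiv0$ and $F\equiv0$, or $M=\mathbb R^2$ and the solution is \eqref{eq1.3} with $x\ge x_0$ and
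\begin{equation}
\label{eq1.5}
Q=(x-x_0)\left[A(x-x_0)+2\left(x_0^2+c^2\right)\right],\qquad |q|^2=\left(x_0^2+c^2\right)(2x_0-A),
\end{equation}
where $0\le A\le2x_0$ and $(x_0,c)\ne(0,0)$. Every such choice of constants gives a smooth complete solution.
\end{corollary}

Together with \cite{DL,CKL}, this classifies all complete solutions with $\lambda\ge0$. In vacuum \eqref{eq1.5} reduces to $Q=2(x-x_0)(x_0x+c^2)$. Up to scale this is a one-parameter family, and its static member $c=0$ is the Euclidean Schwarzschild cigar.

\begin{corollary}\label{corollary1.3}
Under the assumptions of Theorem \ref{theorem1.1}, if $\lambda<0$ and $X\not\equiv0$, then one of the following holds.
\begin{itemize}
\item[i)] $M$ is a cylinder with two cusps, and $Q=-\frac\lambda3(x^2-x_1^2)^2$ on $|x|<x_1$. Here $0<x_1^2\le3c^2$ and $|q|^2=-\frac\lambda3(3c^2-x_1^2)(c^2+x_1^2)$.
\item[ii)] $M$ is a plane with one cusp, and $x_0\le x<x_1$. Here $x_0$ is a simple zero of $Q$ with $Q'(x_0)=2\Sigma(x_0)$, and $x_1$ is a double zero.
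\end{itemize}
In particular, a complete non-compact solution of finite area that has positive genus, or more than two ends, has $X\equiv0$.
\end{corollary}

These are the horizon shapes of the black holes in \cite{Klemm} and \cite{CT}, respectively. The area hypothesis cannot be removed.

\begin{theorem}\label{theorem1.4}
For every $\lambda<0$ there is a smooth solution of \eqref{eq1.1} with $F=0$ on the disc such that $g$ is complete and has no nonzero Killing vector field.
\end{theorem}

We do not classify the solutions with $\lambda<0$ and infinite area. The proof of Theorem \ref{theorem1.4} produces one from each small holomorphic cubic differential on the hyperbolic plane.

Theorem \ref{theorem1.1} follows from a non-compact version of the rigidity theorems of \cite{DL,CKL}.

\begin{proposition}\label{proposition1.5}
Under the assumptions of Theorem \ref{theorem1.1}, there is a smooth function $\Gamma>0$ such that $K=\Gamma X+\nabla\Gamma$ obeys $\pounds_Kg=0$ and preserves $\Gamma$, $X$ and $F$. If $K\equiv0$, then $\Gamma F$ is constant.
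\end{proposition}

The difficulty lies in the boundary terms of the integral identity, because neither $K$ nor $\Gamma$ need decay. We show that the equations and completeness alone force each end to be a conformal half-cylinder, on which the circles either grow exponentially or the solution becomes rotationally symmetric at an exponential rate. In both cases the boundary terms tend to zero.

Subsection \ref{subsection2.1} determines the conformal type of $M$, and subsection \ref{subsection2.2} gives the divergence identity. The ends are analysed in subsection \ref{subsection2.3}. Proposition \ref{proposition1.5}, Theorem \ref{theorem1.1} and the corollaries are proved in subsection \ref{subsection2.4}. Appendix \ref{appendix} contains the proof of Theorem \ref{theorem1.4}.

All surfaces are connected, oriented and without boundary, and all data are smooth.

\section{Proofs of the results}

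\noindent The assumptions of Theorem \ref{theorem1.1} are in force throughout this section.

\subsection{Preliminaries}\label{subsection2.1}

Let $\kappa$ be the Gauss curvature. The trace of \eqref{eq1.1} is
\begin{equation}
\label{eq2.1}
\kappa=\lambda+|F|^2+\frac14|X|^2-\frac12\dv X.
\end{equation}
In a holomorphic coordinate $\zeta$, write $g=\rho|d\zeta|^2$ and $X=v\,\partial_\zeta+\bar v\,\partial_{\bar\zeta}$, and abbreviate $\partial=\partial_\zeta$, $\db=\partial_{\bar\zeta}$. Let $D$ and $\Delta_0=4\partial\db$ be the flat gradient and Laplacian. Set
\begin{equation}
\label{eq2.2}
\xi:=X_{\bar\zeta}=\frac12\rho v,\qquad h:=\lambda\rho+\rho|F|^2+|\xi|^2.
\end{equation}
Then $\rho|X|^2=4|\xi|^2$, $\rho\dv X=4\re\partial\xi$ and $\nabla_{\bar\zeta}X_{\bar\zeta}=\frac12\rho\,\db v$. So the trace-free part of \eqref{eq1.1}, equation \eqref{eq1.2} and equation \eqref{eq2.1} are, in this order,
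\begin{equation}
\label{eq2.3}
\db v=\frac12\xi v,\qquad \db F=\xi F,\qquad -\frac12\Delta_0\log\rho=h-2\re\partial\xi.
\end{equation}
The first two equations say that $v$ and $F$ are holomorphic up to an integrating factor. This was exploited on closed surfaces in \cite{DKLS,CKL}.

We will use the following theorem of B\'erard and Castillon \cite[Theorem 1.1]{BC}. Let $M$ be a complete non-compact surface, let $\alpha>\frac14$, and let $W$ be a locally integrable function with integrable positive part. Suppose that $\int_M\left(|\nabla\chi|^2+(\alpha\kappa+W)\chi^2\right)dA\ge0$ for all compactly supported Lipschitz functions $\chi$. Then $M$ is conformal to a closed surface with finitely many points removed, and $W$ is integrable.

\begin{lemma}\label{lemma2.1}
The surface $M$ is conformal to a closed Riemann surface $\overline M$ with finitely many punctures, and
\begin{equation}
\label{eq2.4}
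\int_M\left(|X|^2+|F|^2+|\lambda|\right)dA<\infty.
\end{equation}
\end{lemma}

\begin{proof}
We complete a square, as in the horizon topology theorem \cite{GS}. By \eqref{eq2.1} and an integration by parts,
\begin{equation*}
\int_M\left(|\nabla\chi|^2+\frac12\kappa\chi^2\right)dA=\int_M\left[\left|\nabla\chi+\frac14\chi X\right|^2+\left(\frac\lambda2+\frac{|F|^2}{2}+\frac{|X|^2}{16}\right)\chi^2\right]dA.
\end{equation*}
Apply the theorem with $\alpha=\frac12$ and $W=-\frac12\lambda-\frac12|F|^2-\frac1{16}|X|^2$. The positive part of $W$ vanishes if $\lambda\ge0$, and is bounded in any case, so it is integrable under either hypothesis. The integrability of $W$ then gives \eqref{eq2.4}.
\end{proof}

\subsection{The divergence identity}\label{subsection2.2}

Suppose that $\Gamma>0$ and that $K=\Gamma X+\nabla\Gamma$ is divergence-free. Let $*$ be the Hodge star, with $*d\zeta=-i\,d\zeta$. By \eqref{eq1.2}, the form $d(\Gamma F)-FK=\Gamma(dF-FX)$ has type $(1,0)$. Separating real and imaginary parts gives the second equality in
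\begin{equation}
\label{eq2.5}
Z:=d(\Gamma\psi)-\beta*K=\psi K-*d(\Gamma\beta).
\end{equation}
We also set $S:=\frac12\pounds_Xg\big|_{X=K}=\frac12\pounds_Kg$ and $P:=\frac12\Delta\Gamma+\lambda\Gamma-\Gamma|F|^2$.

The next lemma is a variant of the identities in \cite{DL,CKL}. Unlike the one in \cite{CKL}, it is stated without requiring $F$ to be nowhere zero.

\begin{lemma}\label{lemma2.2}
If $\dv K=0$, then
\begin{equation}
\label{eq2.6}
\left(|S|^2+2|Z|^2\right)dA=\dv\left(\iota_KS-PK\right)dA+2\,d(\Gamma\psi)\wedge d(\Gamma\beta).
\end{equation}
\end{lemma}

\begin{proof}
Put $f=\lambda+|F|^2$. Substituting $X=(K-\nabla\Gamma)/\Gamma$ in \eqref{eq1.1} gives
\begin{equation}
\label{eq2.7}
S=\hess\Gamma+T+\Gamma(f-\kappa)g,\qquad T:=\frac{K\otimes K-d\Gamma\otimes d\Gamma}{2\Gamma}.
\end{equation}
Since $\tr S=0$, we have $2\Gamma(\kappa-f)=\Delta\Gamma+\tr T$. Using $\dv K=0$, we compute
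\begin{equation*}
\langle\dv T,K\rangle=\frac12K(\tr T)-\frac{\Delta\Gamma+\tr T}{2\Gamma}K(\Gamma)=\frac12K(\tr T)-(\kappa-f)K(\Gamma).
\end{equation*}
Also $\dv\hess\Gamma=d\Delta\Gamma+\kappa\,d\Gamma$, and the last term of \eqref{eq2.7} contributes $-\frac12K(\Delta\Gamma+\tr T)$. Hence $\langle\dv S,K\rangle=\frac12K(\Delta\Gamma)+fK(\Gamma)$, and so
\begin{equation}
\label{eq2.8}
|S|^2=\dv(\iota_KS)-K\left(\tfrac12\Delta\Gamma+\lambda\Gamma\right)-|F|^2K(\Gamma).
\end{equation}
The inner product of the two expressions for $Z$ in \eqref{eq2.5} gives
\begin{equation}
\label{eq2.9}
2|Z|^2dA=\left[K\left(\Gamma|F|^2\right)+|F|^2K(\Gamma)\right]dA+2\,d(\Gamma\psi)\wedge d(\Gamma\beta).
\end{equation}
Adding \eqref{eq2.8} and \eqref{eq2.9} and using $K(P)=\dv(PK)$ yields \eqref{eq2.6}.
\end{proof}

\subsection{Estimates on the ends}\label{subsection2.3}

By Lemma \ref{lemma2.1}, each end of $M$ is a half-cylinder with holomorphic coordinate $\zeta=s+i\theta$, where $s\ge0$ and $\theta\in\mathbb R/2\pi\mathbb Z$. The puncture is at $s=\infty$. Limits below are taken as $s\to\infty$, uniformly in $\theta$. Discs, norms and integrals refer to the flat metric $|d\zeta|^2$. By \eqref{eq2.4}, the three functions
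\begin{equation*}
n_1=|\xi|^2,\qquad n_2=\rho|F|^2,\qquad n_3=|\lambda|\rho
\end{equation*}
are integrable on the half-cylinder.

\begin{lemma}\label{lemma2.3}
The functions $n_1$, $n_2$ and $n_3$ tend to zero.
\end{lemma}

\begin{proof}
Let $B_r$ be concentric discs of radius $r\le1$, and let $\epsilon=\int_{B_1}(n_1+n_2+n_3)$. Then $\epsilon\to0$ as the centre goes to infinity. Let $w$ be the Cauchy transform of $\frac12\xi|_{B_1}$ and $p$ the logarithmic potential of $2h|_{B_1}$, so that $\db w=\frac12\xi$ and $-\Delta_0p=2h$ on $B_1$.

Since $\Delta_0\re w=2\re\partial\xi$, equations \eqref{eq2.3} show that $\log\rho-2\re w-p$ is harmonic on $B_1$, and that $e^{-w}v$ and $e^{-2w}F$ are holomorphic. Therefore
\begin{equation*}
n_j=|f_j|e^{y_j},\qquad y_1=6\re w+2p,\quad y_2=6\re w+p,\quad y_3=2\re w+p,
\end{equation*}
for some holomorphic functions $f_j$ on $B_1$.

We have $\|w\|_{W^{1,2}(B_1)}\le C\epsilon^{1/2}$ and $\|h\|_{L^1(B_1)}\le\epsilon$. By Trudinger's inequality, $e^{|w|}$ is bounded in every $L^k(B_1)$ with $k<\infty$. By the inequality of Brezis and Merle \cite{BM}, $e^{|p|}$ is bounded in $L^k(B_1)$ once $k\epsilon$ is small. So for small $\epsilon$, the functions $e^{\pm y_j}$ are bounded in $L^4(B_1)$ by a universal constant.

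The function $|f_j|^{1/2}=n_j^{1/2}e^{-y_j/2}$ is subharmonic, and its integral is at most $C\epsilon^{1/2}$. Hence $|f_j|\le C\epsilon$ on $B_{3/4}$. It follows that $\xi$ is bounded in $L^8(B_{3/4})$ and $h$ in $L^4(B_{3/4})$. Then $w$ and $p$ are uniformly bounded on $B_{1/2}$, and so $n_j\le C\epsilon$ there.
\end{proof}

The next lemma follows the pattern of Huber's analysis of ends of finite total curvature \cite{Huber}. We do not yet know that $\kappa$ is integrable, so we first remove the term $\dv X$ from it. We will use the completeness lemma of MacLane and Voss \cite[Lemma 9.6]{Osserman}: if $f$ is holomorphic and nowhere zero on $\{|z|>R\}$, and $\int|f||dz|=\infty$ along every path tending to $\infty$, then $f$ is meromorphic at $\infty$.

\begin{lemma}\label{lemma2.4}
On each end there are a constant $\mu\ge0$ and a complex function $w$, with $w=0$ if $X\equiv0$, such that the following hold for $a:=\log\rho-2\re w$.
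\begin{itemize}
\item[i)] $\db w=\frac12\xi$ and $\Delta_0a=-2h$.
\item[ii)] $V:=e^{-w}v$ and $U:=e^{-2w}F$ are holomorphic functions of $e^{-\zeta}$, including at the puncture.
\item[iii)] $\xi$, $\rho|F|^2$, $\lambda\rho$, $Dw$ and $Da-(2\mu,0)$ tend to zero, together with all their derivatives.
\end{itemize}
\end{lemma}

\begin{proof}
On the full cylinder, the kernels
\begin{equation*}
k_1(\zeta)=\frac{1}{\pi(1-e^{-\zeta})},\qquad k_2(\zeta)=-\frac1{2\pi}\log\left|1-e^{\zeta}\right|
\end{equation*}
are fundamental solutions of $\db$ and $-\Delta_0$. Both decay exponentially as $s\to-\infty$. As $s\to+\infty$, we have $k_1\to1/\pi$ and $Dk_2\to(-1/2\pi,0)$ exponentially. Extend $\xi$ and $h$ by zero to $s<0$, and define the convolutions $w=\frac12k_1*\xi$ and $p=2k_2*h$. Then (i) follows from \eqref{eq2.3}.

Since $\xi\to0$, we have $w=o(s)$, and the $C^{1/2}$ seminorm of $w$ on unit discs tends to zero. Since $h\to0$ and $h$ is integrable, $Dp\to(-\frac1\pi\int h,0)$.

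The function $a-p$ is harmonic for $s>0$. So it is a constant multiple of $s$ plus $2\re G$, where $G$ is a holomorphic function of $z=e^\zeta$ on $\{|z|>1\}$. As $p+2\re w=O(s)$, there is an integer $k$ with
\begin{equation*}
\sqrt\rho\,|d\zeta|\le\left|z^ke^G\right||dz|\qquad\text{for } s\ge1.
\end{equation*}
Because $g$ is complete, the completeness lemma shows that $e^G$ is meromorphic at $\infty$. Its winding number is zero, so $G$ is holomorphic at $\infty$. Hence $Da\to(2\mu,0)$ for some constant $\mu$, and $\log\rho=2\mu s+o(s)$. If $\mu$ were negative, the lines $\theta=\mathrm{const}$ would have finite length. So $\mu\ge0$.

The functions $V$ and $U$ are holomorphic by \eqref{eq2.3}. By Lemma \ref{lemma2.3}, $|v|\le C/\rho$ and $|F|^2\le C/\rho$. So $|V|$ and $|U|$ are at most $e^{o(s)}$, and their singularities at the puncture are removable. This proves (ii).

For (iii), we write
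\begin{equation}
\label{eq2.10}
\xi=\tfrac12Ve^{a+2\re w+w},\qquad \rho|F|^2=|U|^2e^{a+6\re w},\qquad \lambda\rho=\lambda e^{a+2\re w}.
\end{equation}
On a unit disc, subtract from each exponent its value at the centre, and absorb the resulting constant in $V$, $U$ or $\lambda$. The new exponents are uniformly bounded in $C^{1/2}$. By Lemma \ref{lemma2.3} the new holomorphic factors tend to zero, and by Cauchy's estimates so do their derivatives on smaller discs. Thus the three functions in \eqref{eq2.10} tend to zero in $C^{1/2}$. Schauder estimates applied to (i) now gain a derivative for $w$ and $a$, and \eqref{eq2.10} passes this gain back to $\xi$ and $h$. Induction gives (iii).
\end{proof}

Call a function on an end \emph{tame} if it and each of its derivatives is $O(e^{\epsilon s})$ for every $\epsilon>0$. Call it \emph{negligible} if it is tame and $O(e^{-\delta s})$ for some $\delta>0$. The product of a tame and a negligible function is negligible. By interpolation, derivatives of negligible functions are negligible, and a tame function is negligible as soon as its $L^2$ norm on the circles $s=\mathrm{const}$ decays exponentially.

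By Lemma \ref{lemma2.4}, the functions $e^{\pm w}$, $(\rho e^{-2\mu s})^{\pm1}$, $\xi$, $v$ and $F$ are tame, as are the Christoffel symbols of $g$. The functions $\partial_\theta V$ and $\partial_\theta U$ are negligible.

We now choose $\Gamma$. We write $K_s,K_\theta$ for the components of the 1-form $K$, and $K^s,K^\theta$ for those of the vector field. Let $\Omega_R$ be the compact domain obtained by removing $\{s>R\}$ from every end.

\begin{lemma}\label{lemma2.5}
There is a smooth function $\Gamma>0$ on $M$ such that $\dv K=0$ and, on each end, $\oint K_s\,d\theta=0$ for all $s$. On each end, $D\log\Gamma$ tends to zero with all its derivatives. In particular $\Gamma^{\pm1}$, $K_s$ and $K_\theta$ are tame.
\end{lemma}

\begin{proof}
We adapt Gauduchon's argument \cite{Gauduchon} to $\Omega_R$. The Neumann problem for $L=\Delta-\nabla_X$ has index zero, and its kernel consists of the constants. So its cokernel is spanned by a smooth function $\Gamma_R$ which solves the adjoint problem. That is, $\nabla\Gamma_R+\Gamma_RX$ is divergence-free and tangent to $\partial\Omega_R$.

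If $\Gamma_R$ changed sign, some positive function would be orthogonal to it, and hence equal to $Lu$ for some $u$ with Neumann boundary values. Hopf's maximum principle forbids this. So we may take $\Gamma_R\ge0$, and then $\Gamma_R>0$ in the interior by Harnack's inequality.

Normalize $\Gamma_R$ to equal $1$ at a fixed point. By Harnack's inequality and Schauder estimates, a subsequence converges smoothly on compact sets to a function $\Gamma>0$ with $\dv K=0$. The flux of $\nabla\Gamma_R+\Gamma_RX$ through a circle $s=\mathrm{const}$ equals its flux through the boundary circle of the same end, which is zero. This passes to the limit.

On an end, $\Gamma$ obeys $\Delta_0\Gamma+4\re\partial(\Gamma\xi)=0$, and $\xi\to0$ with all derivatives. If $s_j\to\infty$, a subsequence of $\Gamma(s+s_j,\theta)/\Gamma(s_j,0)$ therefore converges smoothly on compact sets to a positive harmonic function on the full cylinder. Such a function is constant, which proves the remaining claims.
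\end{proof}

\begin{lemma}\label{lemma2.6}
On an end with $\mu=0$, the $\theta$-derivatives of $\rho$, $v$, $F$, $\Gamma$, $K_s$ and $K_\theta$ are negligible. So are $K_s$, $S_{ss}$ and $S_{s\theta}$.
\end{lemma}

\begin{proof}
Let $\gamma=\log\Gamma$. The functions $a$, $w$ and $\gamma$ obey
\begin{equation}
\label{eq2.11}
\Delta_0a=-2h,\qquad \Delta_0w=2\partial\xi,\qquad \Delta_0\gamma=-|D\gamma|^2-4\re\left(\xi\,\partial\gamma+\partial\xi\right).
\end{equation}
Let $y=\partial_\theta(a,w,\gamma)$, viewed as a real vector. It is bounded with all its derivatives, and has mean zero on each circle. Since $\mu=0$, the exponentials in \eqref{eq2.10} are tame. Hence $\partial_\theta\xi$ equals $\xi\,\partial_\theta(a+2\re w+w)$ up to a negligible term, and similarly for $\rho|F|^2$ and $\lambda\rho$. Differentiating \eqref{eq2.11} in $\theta$ and using Lemmas \ref{lemma2.4}(iii) and \ref{lemma2.5}, we get
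\begin{equation*}
|\Delta_0y|\le o(1)\left(|y|+|Dy|\right)+Ce^{-\delta s}
\end{equation*}
for some $\delta\in(0,1)$.

Let $N(s)=\oint|y|^2d\theta$. Wirtinger's inequality gives $N\le\oint|Dy|^2d\theta$. So for large $s$,
\begin{equation*}
N''=2\oint|Dy|^2d\theta+2\oint y\cdot\Delta_0y\,d\theta\ge N-Ce^{-\delta s}.
\end{equation*}
Then $\tilde N=N-C(1-\delta^2)^{-1}e^{-\delta s}$ obeys $(\tilde N'+\tilde N)'\ge\tilde N'+\tilde N$. As $\tilde N'+\tilde N$ is bounded, it must be nonpositive for large $s$. Hence $\tilde N\le C'e^{-s}$ and $N=O(e^{-\delta s})$. Thus $y$ is negligible, which proves the first assertion. Since $K_s$ has mean zero on each circle, it too is negligible.

It remains to consider
\begin{equation*}
S_{ss}=\rho\,\partial_sK^s+\frac12\left(K^s\partial_s\rho+K^\theta\partial_\theta\rho\right),\qquad S_{s\theta}=\frac12\rho\left(\partial_sK^\theta+\partial_\theta K^s\right).
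\end{equation*}
Every term here is now known to be negligible, except the one containing $\partial_sK^\theta$. We have $K^\theta=\Gamma\im v+\rho^{-1}\partial_\theta\Gamma$ and $K_s=\partial_s\Gamma+\Gamma\rho\re v$. The first equation of \eqref{eq2.3} reads $\partial_sv=\frac12\rho v^2-i\partial_\theta v$. Therefore
\begin{equation*}
\partial_s(\Gamma\im v)=K_s\im v-\Gamma\,\partial_\theta\re v,
\end{equation*}
and this is negligible as well.
\end{proof}

\subsection{Proofs of the main statements}\label{subsection2.4}

\begin{proof}[Proof of Proposition \ref{proposition1.5}]
Take $\Gamma$ from Lemma \ref{lemma2.5}. Integrating \eqref{eq2.6} over $\Omega_R$ gives
\begin{equation}
\label{eq2.12}
\begin{split}
&\int_{\Omega_R}\left(|S|^2+2|Z|^2\right)dA\\
&\qquad=\sum_{\mathrm{ends}}\oint_{s=R}\left[\frac{S_{ss}K_s+S_{s\theta}K_\theta}{\rho}-PK_s+2\Gamma\psi\,\partial_\theta(\Gamma\beta)\right]d\theta,
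\end{split}
\end{equation}
where $P=\frac12\rho^{-1}\Delta_0\Gamma+\lambda\Gamma-\Gamma|F|^2$. All the factors on the right are tame.

On an end with $\mu>0$, the function $\rho^{-1}$ is negligible. By Lemma \ref{lemma2.3}, $F$ is then negligible and $\lambda=0$. So the integrand is negligible. On an end with $\mu=0$, the integrand is negligible by Lemma \ref{lemma2.6}. Letting $R\to\infty$, we conclude that $S=0$ and $Z=0$.

By \eqref{eq2.5}, $Z=0$ says that $d(\Gamma\psi)=\beta*K$ and $d(\Gamma\beta)=-\psi*K$. Hence $K(\Gamma F)=0$, and $\Gamma F$ is constant if $K\equiv0$.

To show that $u:=K(\log\Gamma)$ vanishes, we adapt an argument from the appendix of \cite{CDKL}. Since $K$ is Killing, $\pounds_KX=-uK/\Gamma-\nabla u$. Also $K(|F|^2)=-2u|F|^2$. Differentiating \eqref{eq2.1} along $K$ gives $\dv(\pounds_KX)-\langle X,\pounds_KX\rangle=-4u|F|^2$, which simplifies to
\begin{equation*}
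\Delta u+\langle\nabla\log\Gamma,\nabla u\rangle=\left(\frac{|K|^2}{\Gamma^2}+4|F|^2\right)u.
\end{equation*}
On each end, $u=(\rho\Gamma)^{-1}(K_s\partial_s\Gamma+K_\theta\partial_\theta\Gamma)$ is negligible, whether $\mu>0$ or $\mu=0$. By the strong maximum principle $u\equiv0$. So $K$ preserves $\Gamma$, and hence also $X$ and $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem1.1}]
If $X\equiv0$, then $F$ is holomorphic on $M$, and it extends to $\overline M$ by Lemma \ref{lemma2.4}(ii). So $F$ is constant, and so is $\kappa$ by \eqref{eq2.1}.

Now let $X\not\equiv0$. We claim that there is a Killing vector field $Y\not\equiv0$ preserving $X$ and $F$. If $K\not\equiv0$, take $Y=K$. If $K\equiv0$, then $X=-\nabla\log\Gamma$, so $\Gamma$ is not constant. By \eqref{eq2.7}, $\hess\sqrt\Gamma$ is pure trace, so $Y=*d\sqrt\Gamma$ is Killing. It preserves $\Gamma$, hence $X$, and it preserves $F$ because $\Gamma F$ is constant.

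Since $g$ is complete, $Y$ generates a one-parameter group of conformal automorphisms of $M$. These extend to $\overline M$ and fix the punctures. There is at least one puncture, so $\overline M$ is the Riemann sphere. We can choose a coordinate $z$, with a puncture at $\infty$, in which the flow is $z\mapsto z+t$ or $z\mapsto e^{\nu t}z$ with $\nu\in\mathbb C\setminus\{0\}$. The flow preserves the measure $|X|^2dA$, which is nonzero and finite by \eqref{eq2.4}. By Poincar\'e recurrence, only the second form with $\re\nu=0$ is possible. So $Y$ generates the rotations, and $M$ is $\mathbb C$ or $\mathbb C\setminus\{0\}$.

In the coordinate $\zeta=\log z=s+i\varphi$, the functions $\rho$, $v$ and $F$ depend only on $s$. Define $x$ by $dx=\rho\,ds$, so that $g=dx^2/\rho+\rho\,d\varphi^2$, and let a prime denote $d/dx$. The first two equations of \eqref{eq2.3} become $v'=\frac12v^2$ and $F'=vF$. As $v\not\equiv0$, after translating $x$ we have
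\begin{equation}
\label{eq2.13}
v=-\frac{2}{x+ic},\qquad F=\frac{q}{(x+ic)^2}.
\end{equation}
With $Q:=\rho\Sigma$, this is \eqref{eq1.3}. Finally $\kappa=-\frac12\rho''$, $|X|^2=4\rho/\Sigma$ and $\dv X=-(2x\rho/\Sigma)'$. So \eqref{eq2.1} becomes
\begin{equation}
\label{eq2.14}
\Sigma Q''-2xQ'+2Q=-2\lambda\Sigma^2-2|q|^2,
\end{equation}
whose general solution is \eqref{eq1.4}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{corollary1.2} and \ref{corollary1.3}]
If $X\equiv0$ and $\lambda\ge0$, then $\kappa=\lambda+|F|^2$ is a nonnegative constant. It vanishes because $M$ is complete and not compact. So $\lambda=0$ and $F\equiv0$.

Let $X\not\equiv0$, and let $I$ be the range of $x$ on $\mathbb C\setminus\{0\}$. On $I$ we have $Q>0$ and $\Sigma>0$, and the area of $M$ is $2\pi|I|$. If the origin belongs to $M$, it corresponds to a finite left endpoint $x_0$ of $I$. There $\Sigma(x_0)>0$, since $v$ in \eqref{eq2.13} must stay bounded, and smoothness of $g$ amounts to
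\begin{equation}
\label{eq2.15}
Q(x_0)=0,\qquad Q'(x_0)=2\Sigma(x_0).
\end{equation}
Every other endpoint of $I$ is at infinite distance.

Suppose that a finite endpoint $x_1$ is at infinite distance. Then $Q/\Sigma$ vanishes there to at least second order. If $\Sigma(x_1)=0$, this forces $c=x_1=0$ and $Q=-\frac13\lambda x^4$. Then $\lambda<0$ and $I$ is unbounded, which our hypotheses exclude. So $\Sigma(x_1)>0$, and $x_1$ is a multiple zero of $Q$ with $Q''(x_1)\ge0$. By \eqref{eq2.14},
\begin{equation}
\label{eq2.16}
\Sigma(x_1)Q''(x_1)=-2\lambda\Sigma(x_1)^2-2|q|^2.
\end{equation}
Thus $\lambda\le0$. If $\lambda=0$, then $Q$ would be a polynomial of degree at most two with a triple zero, which is impossible. Hence such an endpoint occurs only when $\lambda<0$.

If $\lambda\ne0$, the area is finite by \eqref{eq2.4}. Then $I$ is bounded and has an endpoint at infinite distance, so $\lambda<0$. Thus $Q$ is a quartic with positive leading coefficient and no cubic term. If $M$ is a cylinder, $Q$ has two double zeros, which must be $\pm x_1$. Equation \eqref{eq2.16} then gives the value of $|q|^2$ in (i). If $M$ is a plane, $Q$ has a simple zero $x_0$ and a multiple zero $x_1$. A triple zero would make $Q$ negative on $I$, so we are in case (ii). This proves Corollary \ref{corollary1.3}.

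Now let $\lambda=0$. If $M$ were a cylinder, we would have $I=\mathbb R$. Positivity of $Q$ at infinity gives $A\ge0$, but then $Q(0)=-Ac^2-|q|^2\le0$, a contradiction. So $M$ is a plane, $I=(x_0,\infty)$ and $A\ge0$. Conditions \eqref{eq2.15} give the formula for $Q$ in \eqref{eq1.5}. Comparing its value at $x=0$ with \eqref{eq1.4} gives the formula for $|q|^2$, and hence $A\le2x_0$.

Conversely, the data \eqref{eq1.5} obey \eqref{eq2.13}--\eqref{eq2.15}, and $Q$ and $\Sigma$ are positive for $x>x_0$. So they define a smooth solution on $\mathbb R^2$. It is complete because $Q/\Sigma$ is bounded. This proves Corollary \ref{corollary1.2}.
\end{proof}

\appendix
\section{Complete horizons with no Killing vector field}\label{appendix}

\noindent Here we prove Theorem \ref{theorem1.4}. By scaling we may take $\lambda=-3$. Let $g_0=\rho_0|dz|^2$, with $\rho_0=4(1-|z|^2)^{-2}$, be the hyperbolic metric on the unit disc. Let $\Phi$ be a holomorphic function on the disc such that
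\begin{equation*}
\epsilon:=\sup\rho_0^{-3/2}|\Phi|
\end{equation*}
is small. We look for $\rho=e^{2\omega}\rho_0$ and $v$ obeying $v(0)=0$ and
\begin{align}
\label{eqA.1}
\partial v&=R_1:=-v\,\partial\log\rho+\tfrac14\rho|v|^2-2+\Phi v^3,\qquad \db v=R_2:=\tfrac14\rho v^2,\\
\label{eqA.2}
\kappa&=-1-\re\left(\Phi v^3\right).
\end{align}
This is a form of the prolonged system of \cite{NR,CDKL}, in which the cubic differential $\Phi\,dz^3$ is free data. The second equation of \eqref{eqA.1} is the trace-free part of \eqref{eq1.1}. The first gives $\frac12\dv X=\frac14|X|^2-2+\re(\Phi v^3)$, so that \eqref{eqA.2} becomes \eqref{eq2.1} with $\lambda=-3$ and $F=0$. A solution of \eqref{eqA.1} and \eqref{eqA.2} is therefore a vacuum solution of \eqref{eq1.1}.

We first solve \eqref{eqA.2} together with the radial part of \eqref{eqA.1}. We then show that the angular part follows.

\subsection*{The radial equation}
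Let $\|\omega\|$ denote the $C^1$ norm with respect to $g_0$, and suppose that it is small. On the ray $\arg z=\vartheta$, let $r$ be hyperbolic distance from the origin and put $y=\rho_0^{1/2}e^{-i\vartheta}v$. The radial part of \eqref{eqA.1} is
\begin{equation}
\label{eqA.3}
\frac{dy}{dr}=\frac12e^{2\omega}y\re y-2-2\omega_1y+\Phi_1y^3,\qquad y(0)=0.
\end{equation}
Here $\omega_1=\rho_0^{-1/2}e^{i\vartheta}\partial\omega$ and $\Phi_1=\rho_0^{-3/2}e^{3i\vartheta}\Phi$, so that $|\omega_1|\le\|\omega\|$ and $|\Phi_1|\le\epsilon$.

When $\omega=0$ and $\Phi=0$, the solution is $y_0=-2\tanh r$. For $\eta=y-y_0$, equation \eqref{eqA.3} reads
\begin{equation*}
\frac{d\eta}{dr}=-(\eta+\re\eta)\tanh r+\frac12\eta\re\eta+\mathcal E.
\end{equation*}
On $\{|\eta|\le1\}$, the term $\mathcal E$ and its Lipschitz constant in $\eta$ are at most $C(\|\omega\|+\epsilon)$, and $\mathcal E$ is uniformly Lipschitz in $\omega$. The linear part has a propagator from $r'$ to $r\ge r'$ of norm at most $\cosh r'/\cosh r\le2e^{-(r-r')}$. By Duhamel's formula and the contraction principle, \eqref{eqA.3} has a solution $y[\omega]$ for all $r\ge0$, and
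\begin{equation}
\label{eqA.4}
\sup|y[\omega]-y_0|\le C(\|\omega\|+\epsilon),\qquad \sup|y[\omega]-y[\tilde\omega]|\le C\|\omega-\tilde\omega\|,
\end{equation}
uniformly in $\vartheta$. This defines a continuous function $v=v[\omega]$ on the disc.

\subsection*{The curvature equation}
Since $\kappa=-e^{-2\omega}(1+\Delta_{g_0}\omega)$, equation \eqref{eqA.2} is
\begin{equation}
\label{eqA.5}
(\Delta_{g_0}-2)\omega=e^{2\omega}-1-2\omega+e^{2\omega}\re\left(\Phi_1y[\omega]^3\right).
\end{equation}
By the maximum principle and interior estimates, $(\Delta_{g_0}-2)^{-1}$ is a bounded map from bounded continuous functions to functions of finite $C^1$ norm. By \eqref{eqA.4}, the right-hand side of \eqref{eqA.5} is bounded by $C(\|\omega\|^2+\epsilon)$. Its Lipschitz constant on the ball $\|\omega\|\le\delta$ is at most $C(\delta+\epsilon)$. So for small $\epsilon$ the contraction principle gives a solution with $\|\omega\|\le C\epsilon$. As $\omega$ is bounded, $g=e^{2\omega}g_0$ is complete.

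The solution is smooth. Indeed, $\omega$ is locally $C^{1,1/2}$ by \eqref{eqA.5}. The function $t\mapsto v(tz)$ solves an ordinary differential equation on $[0,1]$ with $z$ as a parameter. So if $\omega$ is locally $C^{k,1/2}$, then $v$ is locally $C^{k-1,1/2}$, and then $\omega$ is locally $C^{k+1,1/2}$.

\subsection*{The angular equation}
Let $\alpha=dv-R_1\,dz-R_2\,d\bar z$. By construction, $\alpha$ annihilates radial vectors. Let $\mathcal D$ and $\bar{\mathcal D}$ be the total derivatives in $z$ and $\bar z$, with the derivatives of $v$ and $\bar v$ replaced according to \eqref{eqA.1}. Then
\begin{equation*}
d\alpha=\left(\bar{\mathcal D}R_1-\mathcal DR_2\right)dz\wedge d\bar z+\alpha\wedge\tau_1+\bar\alpha\wedge\tau_2
\end{equation*}
for some smooth 1-forms $\tau_1$ and $\tau_2$. Put $n=\frac14\rho|v|^2$ and $\sigma=n-2+\Phi v^3$. Using $\partial\db\log\rho=-\frac12\kappa\rho$ and $\db\Phi=0$, we find
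\begin{align*}
\bar{\mathcal D}R_1&=-R_2\,\partial\log\rho+\tfrac12\rho v\left(\kappa+\tfrac12(\bar\sigma+n)+\tfrac32\Phi v^3\right),\\
\mathcal DR_2&=-R_2\,\partial\log\rho+\tfrac12\rho v\sigma.
\end{align*}
The difference is $\frac12\rho v\left(\kappa+1+\re(\Phi v^3)\right)$, which vanishes by \eqref{eqA.2}. Hence along each ray, $\alpha(\partial_\vartheta)$ obeys a homogeneous real-linear ordinary differential equation with smooth coefficients. It vanishes at the origin, so $\alpha\equiv0$ and \eqref{eqA.1} holds.

\subsection*{Absence of Killing vector fields}
Choose $\Phi$ with $\Phi(0)\ne0$, for example a small constant. By \eqref{eqA.1}, $v=-2z+O(|z|^2)$. So \eqref{eqA.2} gives
\begin{equation*}
\kappa=-1+8\re\left(\Phi(0)z^3\right)+O\left(|z|^4\right),
\end{equation*}
and the origin is an isolated critical point of $\kappa$. The flow of a Killing vector field preserves $\kappa$, so it fixes the origin. Its differential there is a one-parameter group of rotations that preserves $\re(\Phi(0)z^3)$, and is therefore trivial. A Killing vector field that vanishes to first order at a point vanishes identically. This proves Theorem \ref{theorem1.4}. \qed

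\end{document}
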